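\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}

\title[Prasad's theorem on isomorphic Jacobians]
{A short proof of Prasad's theorem on curves with isomorphic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let a finite group $G$ act on a smooth projective complex curve $X$. D. Prasad proved that $X/H_1$ and $X/H_2$ have
isomorphic Jacobians whenever the $G$-modules $\Z[G/H_1]$ and $\Z[G/H_2]$ are isomorphic. We deduce this in a few lines from
the universal property of the Jacobian and Frobenius reciprocity. The proof allows any ramification and any characteristic.
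\end{abstract}

\maketitle

Let $G$ be a finite group. Two subgroups $H_1$ and $H_2$ are called rationally equivalent if $\Q[G/H_1]\cong\Q[G/H_2]$ as
$G$-modules, and integrally equivalent if $\Z[G/H_1]\cong\Z[G/H_2]$. Rational equivalence is the source of Gassmann's number
fields with equal zeta functions, and of Sunada's isospectral manifolds [17]. Integral equivalence is much more restrictive
(see [18]), but by a theorem of Scott [15] it is still weaker than conjugacy.

\begin{theorem}[Scott]\label{scott}
The group ${\rm PSL}_2(\F_{29})$ has two non-conjugate subgroups, each isomorphic to $A_5$, which are integrally equivalent.
\end{theorem}

Prasad [13] showed that integrally equivalent subgroups of a Galois group cut out number fields with isomorphic idele class
groups, and complex curves with isomorphic Jacobians. The second statement is the main theorem of his paper, and the purpose of
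this note is to give it a simpler proof.

The proof in [13] starts from an isomorphism of tori over the function field of the base curve. From this it builds a map on
divisors, shows that the map is well defined and preserves degree zero and principal divisors, and then shows that the
resulting abstract homomorphism of Jacobians is algebraic. (We refer throughout to the preprint of 2014, and have not compared
the later journal version.) For unramified covers, Arapura, Katz, McReynolds and Solapurkar [1] obtain the theorem, and an
extension to higher dimensions, by comparing integral Hodge structures. Konstantinou and Morgan [9, Theorem 4.14], refining
work of Kani and Rosen [7], Chen [2], and de Smit and Edixhoven [3], construct in characteristic zero a homomorphism of
Jacobians from each map of permutation modules, and prove that their construction respects composition and duality. This also
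implies Prasad's theorem.

We use none of these results. The only group theory we need is Frobenius reciprocity: for any $G$-module $M$ and any subgroup
$H$, evaluation at the identity coset is an isomorphism
\begin{equation}\label{frob}
\Hom_G(\Z[G/H],M)\cong M^H,
\end{equation}
natural in $M$. Its use to compare $M^{H_1}$ with $M^{H_2}$ is well known. It is the basic lemma of Prasad and Rajan [14], who
show that rationally equivalent subgroups give isogenous Jacobians; for the integral form see [8, Chapter IV].

Number fields show how \eqref{frob} is to be applied. Let $K/\Q$ be Galois with group $G$, and put $K_i=K^{H_i}$. The idele
class group of $K_i$ is
$$
\frac{\A_{K_i}^\times}{K_i^\times}
=\frac{(\A_K^\times)^{H_i}}{(K^\times)^{H_i}}
\cong\frac{\Hom_G(\Z[G/H_i],\A_K^\times)}{\Hom_G(\Z[G/H_i],K^\times)},
$$
so it depends on $H_i$ only through the module $\Z[G/H_i]$. This is Prasad's argument for number fields, written without
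tori. Since ${\rm PSL}_2(\F_{29})$ is a Galois group over $\Q$ by [19], Theorem \ref{scott} gives his non-isomorphic fields
with isomorphic idele class groups.

For curves the obstacle, pointed out in [13, Remark 3], is that the Jacobian $J(X/H)$ is in general given neither by the
invariants nor by the coinvariants of $H$ on $J(X)$. Our observation is that for every abelian variety $A$, the group
$\Hom(J(X/H),A)$ is a quotient of one group of $H$-invariants by another, just as the idele class group is. These groups
determine $J(X/H)$. So there is no map on divisors to construct, and neither algebraicity nor a composition law to verify.

\section{The Jacobians of the quotient curves}

Let $k$ be an algebraically closed field. Curves are smooth, projective and connected, and $\Hom$ without a subscript denotes
homomorphisms of abelian varieties. Theorem 1.1 of [13] is the case $k=\C$ of the following.

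\begin{theorem}\label{main}
Let $X\rightarrow Y$ be a Galois cover of curves over $k$, possibly ramified, with group $G$, and put $K=k(X)$. For subgroups
$H_1$ and $H_2$ of $G$, let $X_i$ be the curve with function field $K^{H_i}$. If $\Z[G/H_1]\cong\Z[G/H_2]$ as $G$-modules,
then $J(X_1)\cong J(X_2)$ as abelian varieties over $k$.
\end{theorem}

\begin{proof}
We first recall the universal property of the Jacobian [11, Proposition 6.1]. Let $C$ be a curve, let $P\in C(k)$, and let
$\iota:C\rightarrow J(C)$ be the map $x\mapsto[x-P]$. Then every morphism from $C$ to an abelian variety $A$ which sends $P$
to $0$ is $u\circ\iota$ for a unique $u\in\Hom(J(C),A)$. (In genus zero, $J(C)=0$ and all morphisms to $A$ are constant.)
Since $C$ is a smooth curve and $A$ is projective, the group of all morphisms $C\rightarrow A$ is $A(k(C))$, and the constant
ones form the subgroup $A(k)$. Thus $u\mapsto u\circ\iota$ is an isomorphism
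\begin{equation}\label{alb}
\Hom(J(C),A)\cong A(k(C))/A(k).
\end{equation}

The action of $G$ on $K$ makes $A(K)$ a $G$-module, with $A(k)$ as a submodule on which $G$ acts trivially. A point of $A(K)$
is fixed by $H_i$ exactly when its coordinates in an affine chart over $k$ are fixed, so $A(K^{H_i})=A(K)^{H_i}$. Hence
\eqref{alb} and \eqref{frob} give
\begin{equation}\label{key}
\Hom(J(X_i),A)\;\cong\;\frac{A(K)^{H_i}}{A(k)^{H_i}}\;\cong\;
\frac{\Hom_G(\Z[G/H_i],A(K))}{\Hom_G(\Z[G/H_i],A(k))},
\end{equation}
naturally in $A$. Precomposition with a fixed isomorphism $\Z[G/H_1]\rightarrow\Z[G/H_2]$ identifies the right-hand sides for
$i=2$ and $i=1$, again naturally in $A$. The functors $\Hom(J(X_1),-)$ and $\Hom(J(X_2),-)$ on abelian varieties over $k$ are
therefore isomorphic, and $J(X_1)\cong J(X_2)$ by Yoneda's lemma.
\end{proof}

The remarks below are complements, and play no part in this proof.

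\vspace{4mm}

\noindent{\bf Remark 1:}
To obtain examples with $X_1\not\cong X_2$, Prasad appeals, following Sunada, to theorems of Margulis and Greenberg on Fuchsian
groups, and he asks whether there is an algebraic argument valid over $\bar{\F}_p$ [13, Remark 1]. Here is one, over any
algebraically closed $k$. It uses Castelnuovo's inequality to make isomorphisms preserve a subfield, a familiar device in the
study of automorphisms of function fields (see [10]). Examples in positive characteristic are known by other methods [5].

Let $(G,H_1,H_2)$ be as in Theorem \ref{scott}. The index of $H_i$ is $n=203=7\cdot29$. By a theorem of Galois [6, II.8.28],
$G$ has no proper subgroup of index less than $30$, so $H_1$ is maximal. We use three known facts.
\begin{enumerate}
\item[(a)] Every finite group is a Galois group over $k(t)$. For $k=\C$ this follows from Riemann's existence theorem; in
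general it is due to Harbater [4].
\item[(b)] There is a curve over $k$ with no non-trivial automorphism [12].
\item[(c)] (Castelnuovo, [16, Theorem 3.11.3].) If a function field in one variable over $k$ is generated by two subfields
containing $k$, each of index $n$ and genus $\gamma$, then its genus is at most $2n\gamma+(n-1)^2$.
\end{enumerate}

Choose $L/k(t)$ Galois with group $G$. By the Riemann--Hurwitz formula $L^{H_1}/k(t)$ is ramified over some point, which we
may take to be $t=0$. Choose $Y$ as in (b), of genus $\gamma$ and with function field $F$. Let $\ell$ be a prime greater than
$|G|$, $2\gamma$ and the characteristic of $k$. By Riemann--Roch there is $h\in F$ with a single pole, of order $\ell$. The
extension $F/k(h)$ has degree $\ell$ and so is separable. After adding a constant to $h$, we may therefore assume that $h$ has
$\ell$ simple zeros.

Embed $k(t)$ in $F$ by $t\mapsto h$. As $\ell$ is prime to $|G|$, the algebra $K=L\otimes_{k(t)}F$ is a field, Galois over $F$
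with group $G$. Let $X_i$ be the curve with function field $K^{H_i}=L^{H_i}\otimes_{k(t)}F$. The completion of $F$ at each
zero of $h$ is $k((t))$, so $X_1\rightarrow Y$ is ramified over all $\ell$ of these zeros. The genus $g_1$ of $X_1$ thus
satisfies $2g_1-2\geq n(2\gamma-2)+\ell$. Take $\ell$ so large that $g_1>2n\gamma+(n-1)^2$.

Suppose that $\theta:K^{H_2}\rightarrow K^{H_1}$ is an isomorphism of fields over $k$. By (c), $F$ and $\theta(F)$ generate a
proper subfield of $K^{H_1}$, which must be $F$ because $H_1$ is maximal. Both $F$ and $\theta(F)$ have index $n$, so
$\theta(F)=F$. By the choice of $Y$, the map $\theta$ is the identity on $F$. Then $H_1$ and $H_2$ are conjugate, a
contradiction. With Theorem \ref{main}, this gives pairs of non-isomorphic curves over $k$, of arbitrarily large genus, with
isomorphic Jacobians.

\vspace{4mm}

\noindent{\bf Remark 2:}
Theorem \ref{main} holds over an arbitrary field $k$, for $X$ geometrically connected and $G$ acting by $k$-automorphisms.
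Indeed, let $A$ be an abelian variety over $k$. The curves $X_i$ have points over a separable closure $k_s$, so \eqref{alb} and
\eqref{key} hold over $k_s$, with $K=k_s(X)$. Changing $P$ changes $u\circ\iota$ by a constant, so \eqref{alb} is independent
of $P$, and hence commutes with $\Gamma={\rm Gal}(k_s/k)$. The actions of $\Gamma$ and $G$ on $A(K)$ commute, so the
isomorphism $\Hom_{k_s}(J(X_2),A)\cong\Hom_{k_s}(J(X_1),A)$ found in the proof commutes with $\Gamma$ as well. Now take
$\Gamma$-invariants, and apply Yoneda's lemma over $k$.

\vspace{4mm}

\noindent{\bf Remark 3:}
It matters that in \eqref{key} we take invariants before dividing by the constants. The other order gives
$(A(K)/A(k))^H\cong\Hom(J(X),A)^H$. This functor is represented by the coinvariants of $H$ on $J(X)$, and we meet the obstacle
of [13, Remark 3]. For example, a finite group $H$ of translations of an elliptic curve $X$ acts trivially on $J(X)\cong X$,
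while $J(X/H)\cong X/H$ need not be isomorphic to $X$.

\vspace{1cm}

\noindent{\bf \Large Bibliography}

\vspace{5mm}

[1] D. Arapura, J. Katz, D. B. McReynolds, P. Solapurkar: {\it Integral Gassman equivalence of algebraic and hyperbolic
manifolds}, Math. Z., vol. 291 (2019) 179--194.

[2] I. Chen: {\it On relations between Jacobians of certain modular curves}, J. Algebra, vol. 231 (2000) 414--448.

[3] B. de Smit, B. Edixhoven: {\it Sur un r\'esultat d'Imin Chen}, Math. Res. Lett., vol. 7 (2000) 147--153.

[4] D. Harbater: {\it Mock covers and Galois extensions}, J. Algebra, vol. 91 (1984) 281--293.

[5] E. Howe: {\it Constructing distinct curves with isomorphic Jacobians}, J. Number Theory, vol. 56 (1996) 381--390.

[6] B. Huppert: {\it Endliche Gruppen I}, Springer, 1967.

[7] E. Kani, M. Rosen: {\it Idempotent relations and factors of Jacobians}, Math. Ann., vol. 284 (1989) 307--327.

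[8] N. Klingen: {\it Arithmetical Similarities}, Oxford University Press, 1998.

[9] A. Konstantinou, A. Morgan: {\it On Galois covers of curves and arithmetic of Jacobians}, arXiv:2407.18258.

[10] D. Madden, R. Valentini: {\it The group of automorphisms of algebraic function fields}, J. reine angew. Math., vol. 343
(1983) 162--168.

[11] J. S. Milne: {\it Jacobian varieties}, in Arithmetic Geometry (Storrs, 1984), 167--212, Springer, 1986.

[12] B. Poonen: {\it Varieties without extra automorphisms I: curves}, Math. Res. Lett., vol. 7 (2000) 67--76.

[13] D. Prasad: {\it A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians},
arXiv:1409.3173 (2014); journal version in Adv. Math., vol. 312 (2017) 198--208.

[14] D. Prasad, C. S. Rajan: {\it On an Archimedean analogue of Tate's conjecture}, J. Number Theory, vol. 99 (2003) 180--184.

[15] L. L. Scott: {\it Integral equivalence of permutation representations}, in Group Theory (Granville, OH, 1992), 262--274,
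World Scientific, 1993.

[16] H. Stichtenoth: {\it Algebraic Function Fields and Codes}, second edition, Springer, 2009.

[17] T. Sunada: {\it Riemannian coverings and isospectral manifolds}, Annals of Math., vol. 121 (1985) 169--186.

[18] A. V. Sutherland: {\it Stronger arithmetic equivalence}, Discrete Analysis 2021:23, 23 pp.

[19] D. Zywina: {\it The inverse Galois problem for ${\rm PSL}_2(\F_p)$}, Duke Math. J., vol. 164 (2015) 2253--2292.

\end{document}
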